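\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}

\title{$A_\infty$ spin model subfactors in almost every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery proved that the principal graph spectrum of a spin model subfactor lies in the rescaled spectrum of its angle operator, with equality iff the subfactor is amenable. We show that this inclusion is strict for some $Q\times Q$ complex Hadamard matrix iff $Q\geq 6$. For every $Q\geq 6$ that is not a product of two distinct odd primes, we construct a complex Hadamard matrix of order $Q$ with principal graph $A_\infty$. When $4$ divides $Q$, the angle operator spectrum can at the same time be made arbitrarily dense in $[0,Q]$.
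\end{abstract}

\vspace{7mm}

A complex Hadamard matrix of order $Q$ is a $Q\times Q$ matrix $H$ with entries of modulus one and $HH^*=QI$. It determines a commuting square, and Jones' basic construction turns this square into an irreducible hyperfinite subfactor $N\subset M$ of index $Q$, called a spin model subfactor (see \cite{JS97}). The relative commutants $N'\cap M_n$ of its Jones tower always contain the Temperley-Lieb algebras. For $Q\geq4$ they contain nothing else exactly when the principal graph $\Gamma$ is $A_\infty$. Whether a spin model can have this principal graph was a question of Jones \cite{Jon99}.

Montgomery \cite{Mon21} studied $\Gamma$ through Jones' angle operator. If $\Sigma(H)\subset[0,Q]$ is $Q$ times the spectrum of this operator, his theorem states that
\begin{equation}\label{inclusion}
\sigma(\Gamma\Gamma^*)\subset\Sigma(H),
\end{equation}
with equality iff $N\subset M$ is amenable. He deduced that the Paley type $II$ matrices and Petrescu's matrices of order $7$ give infinite depth subfactors. Bisch and Nicoara \cite{BN26a,BN26b} recently answered Jones' question by reducing modulo a prime. For $Q>4$ they obtain $\Gamma=A_\infty$ from real matrices with $Q\equiv4\bmod 8$, matrices over $\mathbb Q(\ii)$ with $Q\equiv2\bmod4$, cube root matrices with $3\mid Q$ and $9\nmid Q$, and matrices congruent to $J-2I$ at an odd prime, where $J$ is the matrix of ones. They also treat generic members of some families of orders $6$ and $7$. Nicoara \cite{Nic26} found further $A_\infty$ inclusions as intermediate subfactors of spin models. These results leave open which orders occur. They require a matrix satisfying one of the congruences, and in order $8$, for instance, there is none.

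In this paper we show that \eqref{inclusion} is strict for some matrix of order $Q$ iff $Q\geq6$. We obtain the extreme case $\Gamma=A_\infty$ for every $Q\geq6$ that is not a product of two distinct odd primes. This set has density one and contains all even orders and all prime power orders from $6$ on. If $4\mid Q$, we can also make the right side of \eqref{inclusion} arbitrarily dense in $[0,Q]$ while the left side is $[0,4]$. These statements make up Theorem \ref{main}. For products of two distinct odd primes we prove strictness in all cases, but $\Gamma=A_\infty$ only in some.

The main new tool is Theorem \ref{deformation}, which uses no congruence. We deform a threefold tensor product along three disjoint sets of rows and show that only Temperley-Lieb vectors stay flat to first order. Orders with few prime factors are handled by congruences, following the idea of Bisch and Nicoara. We extend their first three criteria to a single condition valid over any number field, with a different proof, and construct matrices to which the criteria apply.

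\section{Preliminaries}

We work in coordinates for the spin planar algebra. Let $H$ be a complex Hadamard matrix of order $Q$ with rows indexed by $X$ and columns indexed by $Y$. The $n$-box space is $\C^{X^n}$.

\begin{defn}(\cite{Jon99})
A \emph{path} is an element $y=(y_0,\dots,y_n)$ of $Y^{n+1}$. It is \emph{open} if $y_0\neq y_n$. For $i\in X^n$ and $\xi\in\C^{X^n}$ put
$$\omega_y(i)=\prod_{k=1}^n\frac{H_{i_ky_{k-1}}}{H_{i_ky_k}},\qquad
\Phi_H\xi(y)=\sum_{i\in X^n}\xi(i)\prod_{k=1}^n\frac{H_{i_ky_k}}{H_{i_ky_{k-1}}}.$$
We call $\xi$ \emph{flat} if $\Phi_H\xi$ vanishes on all open paths. The space of flat vectors is denoted by $\F_n(H)$, and $\F_0(H)=\C$.
\end{defn}

Fix $b\in Y$. The vectors $Q^{-n/2}\omega_y$ with $y_0=b$ form an orthonormal basis, as one sees by summing over $i_k$ at the first place $k$ where two paths differ. In particular $\Phi_H$ is injective. Let $E_b$ be the orthogonal projection onto the span of the $\omega_y$ with $y_0=y_n=b$. The angle operator on $n$-boxes is
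\begin{equation}\label{theta}
\theta_n=\frac1Q\sum_{b\in Y}E_b,
\end{equation}
and its fixed space is isomorphic to $N'\cap M_{n-1}$. This is due to Jones \cite[\S2.11]{Jon99}, and the coordinates are written out in \cite[\S3]{BN26b}. Conventions differ by conjugating or transposing $H$, which affects neither the spectrum nor the dimension of the fixed space \cite[Proposition 1.18]{Mon21}. A vector is fixed by \eqref{theta} iff it is fixed by every $E_b$, that is, iff it is flat. Hence
$$\dim(N'\cap M_{n-1})=\dim\F_n(H),\qquad \|\Gamma\|^2=\lim_n\big(\dim\F_n(H)\big)^{1/n}.$$

\begin{thm}[{\cite[Theorem 2.9]{Mon21}, \cite{Pop94}}]\label{montgomery}
Let $\Sigma(H)=\overline{\bigcup_n\sigma(Q\theta_n)}$. Then $\sigma(\Gamma\Gamma^*)\subset\Sigma(H)$. Equality holds iff $N\subset M$ is amenable, iff $\|\Gamma\|^2=Q$.
\end{thm}

Let $v_{ij}\in\C^Y$ be the vector $v_{ij}(y)=H_{iy}/H_{jy}$ and let $P_{ij}$ be the orthogonal projection onto $\C v_{ij}$. Each row and each column of the array $(P_{ij})$ consists of mutually orthogonal projections with sum $1$. A vector $\xi$ is flat iff
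\begin{equation}\label{magic}
\sum_{j\in X^n}\xi(j)P_{i_1j_1}\cdots P_{i_nj_n}=\xi(i)1\qquad\text{for all }i\in X^n.
\end{equation}
Indeed, the $(b,c)$ entry of the left side, as a function of $i$, is the projection of $\xi$ onto the span of the $\omega_y$ with $y_0=b$ and $y_n=c$.

For a tensor product we have $\Phi_{A\otimes B}=\Phi_A\otimes\Phi_B$, and a path is open iff one of its two components is. Since $\Phi_A$ and $\Phi_B$ are injective,
\begin{equation}\label{tensor}
\F_n(A\otimes B)=\F_n(A)\otimes\F_n(B).
\end{equation}
The Fourier matrix $F_G$ of a finite abelian group $G$ has rows $g\in G$, columns $\chi\in\widehat G$ and entries $\chi(g)$, which we also write as $g(\chi)$. Put $F_m=F_{\Z_m}$. We have
\begin{equation}\label{fourier}
\Phi_{F_G}\eta(x)=\widehat\eta(x_1/x_0,\dots,x_n/x_{n-1}),\quad\text{where }\ 
\widehat\eta(w)=\sum_{\gamma\in G^n}\eta(\gamma)\prod_kw_k(\gamma_k).
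\end{equation}
Thus $\eta$ is flat iff it is invariant under simultaneous translation of its variables.

\begin{defn}
Let $NC(n)$ be the set of noncrossing partitions of $\{1,\dots,n\}$. For a partition $\pi$, let $\delta_\pi$ be the indicator function of the words that are constant on every block of $\pi$. The \emph{Temperley-Lieb space} $TL_n$ is the span of the $\delta_\pi$ with $\pi\in NC(n)$. We call $H$ \emph{minimal} if $Q\geq4$ and $\F_n(H)=TL_n$ for all $n$.
\end{defn}

For $\pi\in NC(n)$ let $\pi^c$ be the partition of $\{0,\dots,n\}$ in which $j<j'$ share a block iff $\{j+1,\dots,j'\}$ is a union of blocks of $\pi$. This is a version of the Kreweras complement. It is noncrossing, it determines $\pi$, and it joins $0$ to $n$. Summing over the variable of an interval block $\{j+1,\dots,j'\}$ produces the factor $Q\delta_{y_j,y_{j'}}$, so induction on the number $|\pi|$ of blocks gives
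\begin{equation}\label{kreweras}
\Phi_H\delta_\pi=Q^{|\pi|}\delta_{\pi^c}.
\end{equation}
Hence $TL_n\subset\F_n(H)$. For $Q\geq4$ the dimension of $TL_n$ is the Catalan number $C_n$ (see Lemma \ref{independent}). So $H$ is minimal iff $\Gamma=A_\infty$, and then $\sigma(\Gamma\Gamma^*)=[0,4]$.

\begin{defn}
For $Q\geq4$ and a commutative ring $R$ define the graded algebra
$$\Pi(R)=\bigoplus_n\Pi_n(R)=R\langle e_1,\dots,e_Q\rangle/(e_1^2,\dots,e_Q^2,\ e_1+\dots+e_Q).$$
Taking $X=\{1,\dots,Q\}$, write $[\xi]=\sum_i\xi(i)e_{i_1}\cdots e_{i_n}\in\Pi_n(R)$ for $\xi\in R^{X^n}$. A \emph{cup} is a map $R^{X^{n-1}}\to R^{X^n}$ that sends $\eta$ to
$$\eta(i_1,\dots,i_{k-1},i_{k+1},\dots,i_n)\quad(k\leq n)\qquad\text{or}\qquad
\delta_{i_k,i_{k+1}}\,\eta(i_1,\dots,i_{k-1},i_{k+1},\dots,i_n)\quad(k<n).$$
The kernel of $\xi\mapsto[\xi]$ is the sum of the images of the cups.
\end{defn}

The algebra $\Pi$ is a corner of the preprojective algebra of the star with $Q$ leaves. Lemma \ref{center} below is a variant of the known fact that preprojective algebras of wild quivers have trivial center (see \cite{CEG07}). We prove what we need directly. Put $s=e_1+e_2$, order the letters by $e_1>e_3>s>e_5>\dots>e_Q$, and order words of equal length lexicographically. A word in these letters is \emph{normal} if it has no subword $e_1s$, $e_3s$ or $e_ie_i$.

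\begin{lem}\label{basis}
The normal words form an $R$-basis of $\Pi(R)$. Every other word is a combination of smaller normal words.
\end{lem}

\begin{proof}
Put $s'=-s-e_5-\dots-e_Q$, so that $e_2=s-e_1$ and $e_4=s'-e_3$. In the new letters the relations are
$$e_i^2=0\quad(i\neq2,4),\qquad e_1s=s(s-e_1),\qquad e_3s'=s'(s'-e_3).$$
Their largest words are the forbidden ones and have coefficient $\pm1$. By the diamond lemma \cite{Ber78} it suffices to resolve the overlaps $e_i^3$, $e_1e_1s$ and $e_3e_3s$. The first kind is trivial. For the second, $(e_1e_1)s$ reduces to $0$, and
$$e_1(e_1s)\to e_1s(s-e_1)\to s(s-e_1)^2\to0 .$$
The third is the same computation with $e_3$ and $s'$, since the words $e_3e_3e_i$ with $i\geq5$ reduce to $0$.
\end{proof}

\begin{lem}\label{center}
Let $Q\geq6$, let $\kappa$ be a field, and let $z\in\Pi_n(\kappa)$ with $n\geq1$. Suppose that, for a fixed sign, $zc=\pm cz$ for all $c=e_i-e_j$. Then $z=0$.
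\end{lem}

\begin{proof}
Suppose not, and let $w$ be the largest normal word in $z$. If $c$ has degree one and largest letter $x$, then the normal words in $zc$ are at most $wx$, and $wx$ occurs if it is normal. The same holds for $cz$ and $xw$.

Take $c=s-e_5-e_6=(e_1-e_5)+(e_2-e_6)$. Since $sw$ is normal, $sw\leq ws$. If $w$ ends in $e_5$, then $ws$ is normal too, so $sw=ws$ and $w=s^n$, a contradiction. Hence $we_5$ is normal, and $c=e_5-e_6$ gives $we_5\leq e_5w$. Now the first letter of $w$ is at least $s$ and at most $e_5$, which is impossible.
\end{proof}

If $\varphi$ is a function of one variable and $B$ is a block of $\pi$, let $\varphi_B\delta_\pi$ denote the function $a\mapsto\varphi(a_k)\delta_\pi(a)$, where $k$ is any element of $B$. The next lemma is an independence statement for annular consequences in the spirit of \cite{Jon01}. We include a proof because the boundary case of four spins is needed.

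\begin{lem}\label{independent}
Let $\varphi\colon Z\to\C$ be nonconstant, where $|Z|\geq4$. Then the functions $\delta_\pi$ and $\varphi_B\delta_\pi$ on $Z^n$, for $\pi\in NC(n)$ and $B\in\pi$, are together linearly independent.
\end{lem}

\begin{proof}
After restricting to four points and subtracting a constant, we may assume that $Z=\{1,2,3,4\}$, $\varphi\neq0$ and $\sum_a\varphi(a)=0$. Let $\Pi=\Pi(\C)$ with $Q=4$. A normal word is a power of $s$ followed by an alternating word in $e_1,e_3$, so $\dim\Pi_j=2j+1$.

Say that a block $C$ \emph{encloses} a block $B$ if $\min C<\min B$ and $\max B<\max C$. Let $\mathcal D_j$ be the set of partitions in $NC(n)$ with $j$ marked blocks $B_1,\dots,B_j$, listed from left to right, none of which is enclosed. Fattening the blocks identifies $\mathcal D_j$ with the Temperley-Lieb half diagrams having $2n$ points and $2j$ through strings. So $|\mathcal D_j|$ is the multiplicity of the $(2j+1)$-dimensional irreducible representation of $SU(2)$ in $(\C^2)^{\otimes2n}$, and $\sum_j(2j+1)|\mathcal D_j|=4^n$.

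For $\rho\in\mathcal D_j$ define $T_\rho\colon\C^{Z^j}\to\C^{Z^n}$ by $T_\rho\zeta(a)=\delta_\rho(a)\zeta(a_{B_1},\dots,a_{B_j})$. Let $W_j$ be the sum of the images of the $T_\rho$ with at most $j$ marked blocks. Then $W_{-1}=0$ and $W_n=\C^{Z^n}$. Composing $T_\rho$ with a cup either unmarks a block or merges two consecutive marked blocks. Hence the $T_\rho$ induce surjections
\begin{equation}\label{graded}
\bigoplus_{\rho\in\mathcal D_j}\Pi_j\longrightarrow W_j/W_{j-1},
\end{equation}
and the dimension count shows that these are isomorphisms.

Suppose $B\in\pi$ is enclosed by $r$ blocks. Cut each of them into its parts to the left and right of $B$, and mark these parts together with $B$. We get some $\rho\in\mathcal D_{2r+1}$, from which $(\pi,B)$ can be recovered. Moreover $\varphi_B\delta_\pi=T_\rho\zeta_r$, where $\zeta_r(a)=\varphi(a_{r+1})\prod_{k\leq r}\delta_{a_k,a_{2r+2-k}}$. The $\delta_\pi$ themselves correspond to $\mathcal D_0$. By \eqref{graded} it now suffices to show that $[\zeta_r]\neq0$ for every $r$.

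Identify $Z$ with $\Z_2^2$ and let $x_1,x_2,x_3\in\Pi_1$ be the classes of the nontrivial characters. The relations of $\Pi$ say that the $x_k$ anticommute and that $x_1^2+x_2^2+x_3^2=0$. Also
$$[\zeta_r]=\sum_ae_a[\zeta_{r-1}]e_a=\tfrac14\sum_kx_k[\zeta_{r-1}]x_k .$$
If $[\zeta_0]=\sum_kc_kx_k$, induction gives $[\zeta_r]=2^{-r}\sum_kc_kx_k^{2r+1}$. One of the $x_k$ is $\pm2s$, which is not nilpotent by Lemma \ref{basis}. By symmetry none of them is nilpotent. The three elements $x_k^{2r+1}$ transform by distinct characters under translation, so they are independent and $[\zeta_r]\neq0$.
\end{proof}

\section{Computation of $\F_n(H)$}

We give two ways of proving that a matrix is minimal. The first is arithmetic. Case (b) below is due to Bisch and Nicoara \cite{BN26b}. Case (a) contains their results on real, Gaussian rational and cube root matrices. Their proofs study the rotation on lowest weight spaces, whereas ours rests on Lemma \ref{center}.

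\begin{thm}\label{congruence}
Let $H$ be a complex Hadamard matrix of order $Q\geq6$ with entries in a number field $K\subset\C$. Let $\nu$ be the valuation at a prime of $K$ above $\ell$. Then $H$ is minimal in each of the following cases:
\begin{enumerate}[(a)]
\item $\ell\mid Q$ and $3\nu(H_{iy}-1)>\nu(Q)$ for all $i,y$;
\item $\ell$ is odd and all entries of $H-(J-2I)$ have positive valuation.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\OO$ be the valuation ring, $\mathfrak m$ its maximal ideal and $\kappa=\OO/\mathfrak m$. Use the normalized inner product on $\C^Y$, so that $P_{ij}w=\langle w,v_{ij}\rangle v_{ij}$. We first construct an $\OO$-lattice $\Lambda\subset K^Y$, an $\OO$-linear map $\phi\colon\Lambda\to\Pi_1(\kappa)$ and a sign $\varepsilon$ such that
\begin{equation}\label{lattice}
P_{ij}\Lambda\subset\OO v_{ij}\subset\Lambda,\qquad\phi(v_{ii})=0,\qquad\phi(v_{ij})=e_i+\varepsilon e_j\quad(i\neq j).
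\end{equation}

In case (b), orthogonality of two rows gives $Q\equiv4\bmod\mathfrak m$, so $Q$ is a unit. For $i\neq j$ the reduction of $v_{ij}$ is $-1$ at $i$ and $j$, and $1$ elsewhere. Take $\Lambda=\OO^Y$, $\phi(w)=-\frac12\sum_yw(y)e_y$ and $\varepsilon=1$.

In case (a), let $\epsilon_i$ be the standard basis of $\Z^X$. On the group $L=\{x\in\Z^X:\sum_ix_i=0\}$ define
$$f(x)=\frac1Q\sum_y\prod_iH_{iy}^{x_i},\qquad g(x)=f(x)-1+\tfrac12|x|^2\in K/\mathfrak m .$$
Taking a finite difference of $f$ multiplies each summand by a factor of valuation greater than $\nu(Q)/3$. So all third differences of $g$ vanish. Since $g(0)=0$, the function $\beta(x,x')=g(x+x')-g(x)-g(x')$ is biadditive. Orthogonality of the rows gives $g(\epsilon_i-\epsilon_j)=0$ for all $i,j$. Hence $\beta(\epsilon_i-\epsilon_1,\epsilon_1-\epsilon_j)=0$, so $\beta=0$ and then $g=0$. Thus $f$ takes values in $\OO$ and $f(x)\equiv1-\frac12|x|^2\bmod\mathfrak m$.

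We have $\langle v_{ij},v_{kl}\rangle=f(\epsilon_i-\epsilon_j-\epsilon_k+\epsilon_l)$. Therefore the lattice $\Lambda$ spanned by the orthonormal basis $\{v_{k1}\}_k$ satisfies the first part of \eqref{lattice}. Define $\phi(v_{k1})=e_k-e_1$. Given $i,j$, put $x=\epsilon_i-\epsilon_j+\epsilon_1$. Then $\langle v_{ij},v_{k1}\rangle=f(x-\epsilon_k)\equiv c+x_k$, where $c=(1-|x|^2)/2$ is an integer independent of $k$. Since $\sum_k(e_k-e_1)=-Qe_1=0$ in $\Pi(\kappa)$,
$$\phi(v_{ij})=\sum_k(c+x_k)(e_k-e_1)=e_i-e_j .$$
This proves \eqref{lattice} with $\varepsilon=-1$.

In both cases \eqref{lattice} gives $e_j\phi(v_{ij})=\varepsilon\phi(v_{ij})e_i$ for all $i,j$. Writing $w\in\Lambda$ as $\sum_iP_{ij}w$, we get $e_j\phi(w)=\varepsilon\sum_i\phi(P_{ij}w)e_i$. By iteration,
\begin{equation}\label{shift}
e_{j_1}\cdots e_{j_n}\phi(w)=\varepsilon^n\sum_{i\in X^n}\phi(P_{i_1j_1}\cdots P_{i_nj_n}w)\,e_{i_1}\cdots e_{i_n}.
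\end{equation}

Suppose that $H$ is not minimal. Take the least $n$ with $\F_n(H)\neq TL_n$ and a nonzero flat $\xi$ orthogonal to $TL_n$. Let $\iota$ be a cup. Summing over one variable in \eqref{magic}, or equating two adjacent variables, shows that $\iota^*\xi\in\F_{n-1}(H)=TL_{n-1}$. Since $\iota(TL_{n-1})\subset TL_n$, it follows that $\iota^*\xi=0$. So $\xi$ is orthogonal to the images of all cups, and $[\xi]\neq0$. The equations for flatness have coefficients in $K$, so there is also a $K$-valued flat $\xi$ with $[\xi]\neq0$. By Lemma \ref{basis} we can rescale it so that $[\xi]=[\eta]$ for some $\eta\in\OO^{X^n}$ whose class $z\in\Pi_n(\kappa)$ is nonzero.

Fix $w\in\Lambda$ and consider the map
$$\alpha(\zeta)=\sum_{i,j}\zeta(j)P_{i_1j_1}\cdots P_{i_nj_n}w\otimes e_{i_1}\cdots e_{i_n}\in K^Y\otimes\Pi_n(K).$$
It vanishes on the images of the cups, because $\sum_jP_{ij}=1$ and $P_{ij}P_{i'j}=0$ for $i\neq i'$. Hence \eqref{magic} gives $\alpha(\eta)=\alpha(\xi)=w\otimes[\eta]$. Both $\Lambda$ and $\Pi_n(\OO)$ are free, so this identity holds in $\Lambda\otimes_\OO\Pi_n(\OO)$. Apply $\phi$ to the first factor, reduce the second, and multiply. By \eqref{shift} the result is $\varepsilon^nz\phi(w)=\phi(w)z$. The image of $\phi$ contains every $e_i-e_j$, so Lemma \ref{center} gives $z=0$, a contradiction.
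\end{proof}

The second method applies to the following family. Attaching phases to blocks of a tensor product is a standard construction (see \cite{Dit04,MRS07}). The arrangement of three disjoint lines is borrowed from the three-qubit product basis of \cite{Ben99}.

\begin{defn}\label{family}
For $t=1,2,3$ let $H^t$ be a complex Hadamard matrix of order $q_t\geq2$, with rows and columns indexed by $X_t=\{0,\dots,q_t-1\}$. Consider the pairwise disjoint sets of rows
$$L_1=X_1\times\{0\}\times\{1\},\qquad L_2=\{1\}\times X_2\times\{0\},\qquad L_3=\{0\}\times\{1\}\times X_3$$
of $H^0=H^1\otimes H^2\otimes H^3$. Let $\varphi^t$ be the indicator function of the columns whose $t$-th coordinate is $0$. For $\lambda_1,\lambda_2,\lambda_3\in\mathbb T$ define
$$H(\lambda_1,\lambda_2,\lambda_3)_{iy}=H^0_{iy}\prod_{t=1}^3\lambda_t^{1_{L_t}(i)\varphi^t(y)}.$$
\end{defn}

The rows in $L_t$ span the whole $t$-th tensor factor, tensored with fixed vectors in the other two. We have applied to these rows a diagonal unitary that preserves their span. So $H(\lambda_1,\lambda_2,\lambda_3)$ is again a complex Hadamard matrix.

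Given a complex Hadamard matrix $H$, a function $h$ on its rows and a function $\varphi$ on its columns, write $h_k(i)=h(i_k)$ and define
$$D(h,\varphi)\xi(y)=\sum_{k=1}^n\big(\varphi(y_k)-\varphi(y_{k-1})\big)\,\Phi_H(h_k\xi)(y).$$
This is the derivative of $\Phi\xi(y)$ at $\lambda=1$ along the matrices $H_{iy}\lambda^{h(i)\varphi(y)}$. It is bilinear in $(h,\varphi)$. Clearly $D(h,1)=0$, and $D(1,\varphi)\xi=0$ for flat $\xi$ because the sum telescopes. A function on one factor of a product will be regarded as a function on the product.

Now let $H=A\otimes F_G$, where $A$ has order $q\geq4$, and consider a vector of the form
\begin{equation}\label{form}
\xi=\sum_{\pi\in NC(n)}\delta_\pi\otimes\xi_\pi,\qquad\xi_\pi\in\C^{G^n}.
\end{equation}
Write paths as pairs $(b,x)$. If $h$ is a function on $G$ and $\varphi$ is a function on the columns of $A$, then \eqref{kreweras} gives
\begin{equation}\label{regions}
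D(h,\varphi)\xi(b,x)=\sum_\pi q^{|\pi|}\sum_{R\in\pi^c}(\varphi_R\delta_{\pi^c})(b)\,\Phi_{F_G}(h^R\xi_\pi)(x),
\end{equation}
where $h^R=\sum_{k=1}^n\big(1_R(k)-1_R(k-1)\big)h_k$.

\begin{lem}\label{rigid}
A vector $\xi$ of the form \eqref{form} belongs to $TL_n$ if it satisfies both of the following conditions.
\begin{enumerate}[(a)]
\item There is a nonconstant function $\varphi$ on the columns of $A$ such that $D(h,\varphi)\xi=0$ for all $h\colon G\to\C$.
\item For each $g$ in a generating set of $G$, there are a nonconstant function $u$ on the rows of $A$ and a character $\chi\in\widehat G$ with $\chi(g)=1$ such that $D(u\otimes\chi,g)\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (a), formula \eqref{regions}, Lemma \ref{independent} and injectivity of $\Phi_{F_G}$ give $h^R\xi_\pi=0$ for all $h$, $\pi$ and $R\in\pi^c$. If $k<l$ lie in one block of $\pi$, then $\{k,\dots,l-1\}$ is a union of blocks of $\pi^c$. Summing over these blocks gives $(h_k-h_l)\xi_\pi=0$. Since $h$ is arbitrary, $\xi_\pi$ is supported on words that are constant on the blocks of $\pi$. We regard it as a function on $G^\pi$, with Fourier transform $\widehat\xi_\pi(c)$ for $c=(c_B)_{B\in\pi}\in\widehat G^\pi$.

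For $g,u,\chi$ as in (b) we have
$$0=\sum_\pi\sum_{B\in\pi}\Phi_A(u_B\delta_\pi)(b)\sum_{k\in B}\big(g(x_k)-g(x_{k-1})\big)\Phi_{F_G}(\chi_k\xi_\pi)(x).$$
By injectivity of $\Phi_A$ and Lemma \ref{independent}, each innermost sum vanishes. Fix $\pi$, $B$ and $c$. The ratios $x_k/x_{k-1}$ can be prescribed freely. Choose them to be trivial except at one position in each block. There let the ratio be $c_B\chi^{-1}$ for the block $B$, and $c_{B'}$ for every other block $B'$. If $l$ is the chosen position in $B$, then by \eqref{fourier} and $\chi(g)=1$ the sum over $k\in B$ equals
$$g(x_{l-1})\big(c_B(g)-1\big)\widehat\xi_\pi(c).$$
So $\widehat\xi_\pi(c)=0$ unless every $c_B$ is trivial on the generating set, and hence trivial. Therefore $\xi_\pi$ is a multiple of $\delta_\pi$. Finally, $\delta_\pi\otimes\delta_\pi$ is the vector $\delta_\pi$ for $A\otimes F_G$.
\end{proof}

The next lemma lets $F_2\otimes F_2$ play the role of a minimal matrix. The sign twist in its proof is the one behind the isomorphism $S_4^+\cong SO_3^{-1}$ of Banica and Bichon \cite{BB09}.

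\begin{lem}\label{quaternion}
Let $A=F_2\otimes F_2$. Let $g^1,g^2$ be the standard generators of $\Z_2^2$ and let $\chi^1,\chi^2$ be the sign characters of the two coordinates. Then
$$\{\eta\in\F_n(A):D(\chi^2,g^1)\eta=D(\chi^1,g^2)\eta=0\}=TL_n .$$
\end{lem}

\begin{proof}
Let $(\chi,g)$ be one of the two pairs. Since $\chi(g)=1$, the argument after Definition \ref{family} shows that $A_{ab}e^{\ii\tau\chi(a)g(b)}$ is a complex Hadamard matrix for all real $\tau$. By \eqref{kreweras}, $\Phi\delta_\pi$ is constant along this family. So the left side contains $TL_n$, and it remains to bound its dimension by $C_n$.

By \eqref{fourier}, the equation $D(\chi,g)\eta=0$ says that for all characters $w_1,\dots,w_n$
\begin{equation}\label{signs}
\sum_{k:\,w_k(g)=-1}(w_1\cdots w_{k-1})(g)\;\widehat\eta(w_1,\dots,\chi w_k,\dots,w_n)=0 .
\end{equation}
Identify the character group with the quaternion group $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ modulo signs, and write $\tilde w$ for a lift of $w$. Define a multilinear form on the complexified quaternions $\mathbb H_\C$ by
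$$E_\eta(\tilde w_1,\dots,\tilde w_n)=\operatorname{Re}(\tilde w_1\cdots\tilde w_n)\,\widehat\eta(w_1,\dots,w_n).$$
This formula is consistent with changing the lifts. For flat $\eta$, the function $\widehat\eta$ is supported where $w_1\cdots w_n=1$, and there the real part is $\pm1$. So $\eta\mapsto E_\eta$ is injective on $\F_n(A)$.

We have $\tilde w\tilde\chi=w(g)\tilde\chi\tilde w$. Thus $[\tilde\chi,\tilde w]$ equals $2\tilde\chi\tilde w$ if $w(g)=-1$, and $0$ otherwise. Moving $\tilde\chi$ to the front of the product shows that
$$\sum_kE_\eta(\tilde w_1,\dots,[\tilde\chi,\tilde w_k],\dots,\tilde w_n)$$
is $2\operatorname{Re}(\tilde\chi\tilde w_1\cdots\tilde w_n)$ times the left side of \eqref{signs}. So for $\eta$ as in the statement, $E_\eta$ is annihilated by the adjoint actions of $\tilde\chi^1$ and $\tilde\chi^2$, which generate $\mathfrak{su}(2)$. Since $\mathbb H_\C\cong\C^2\otimes\C^2$, the space of invariant forms has dimension $C_n$.
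\end{proof}

\begin{thm}\label{deformation}
In Definition \ref{family} let $H^2$ and $H^3$ be Fourier matrices of cyclic groups, and suppose that either
\begin{enumerate}[(i)]
\item $H^1=H^2=F_2$, or
\item $H^1$ is minimal.
\end{enumerate}
Let $K$ be the field generated by the entries of $H^0$. Then $H(\lambda,\lambda,\lambda)$ is minimal for every $\lambda\in\mathbb T$ that is transcendental over $K$. So is $H(\lambda_1,\lambda_2,\lambda_3)$ whenever $\lambda_1,\lambda_2,\lambda_3\in\mathbb T$ are algebraically independent over $K$.
\end{thm}

\begin{proof}
Fix $n$. The flat space is the kernel of a matrix whose entries are Laurent polynomials over $K$ in the parameters. Its rank is maximal at an algebraically independent triple, so the second assertion follows from the first.

Set all three parameters equal to a variable $\lambda$. The dimension $d$ of the flat space at a transcendental value is the dimension of the kernel over $\C(\lambda)$. Over the discrete valuation ring $\C[\lambda]_{(\lambda-1)}$ the kernel is a direct summand of rank $d$. Evaluate its elements at $\lambda=1$ and differentiate the flatness equations there. We obtain a $d$-dimensional space of vectors $\xi\in\F_n(H^0)$, for each of which there is a vector $\xi'$ with
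\begin{equation}\label{firstorder}
\Phi_{H^0}\xi'+\sum_{t=1}^3D(1_{L_t},\varphi^t)\xi=0\quad\text{on all open paths.}
\end{equation}
It suffices to show that every such $\xi$ lies in $TL_n$. We use two observations to separate the terms of \eqref{firstorder}.

First suppose that $H^t$ is the Fourier matrix of a group $G_t$. Multiply the $t$-th coordinates of all points of a path by one character $\psi\in\widehat G_t$. This preserves openness. By \eqref{fourier} it changes no term of \eqref{firstorder} except the one with index $t$. In that term expand $\varphi^t=|G_t|^{-1}\sum_{g\in G_t}g$. The part belonging to $g$ is multiplied by $\psi(g)$. Independence of characters gives
\begin{equation}\label{separate}
D(1_{L_t},g)\xi=0\quad\text{on all open paths, for every }g\in G_t .
\end{equation}

Second, let $G$ be the product of those $G_t$ that are used as Fourier factors: all three in case (i), and $G_2\times G_3$ in case (ii). Let $u$ be a function of the remaining row coordinate, with $u=1$ in case (i). By \eqref{tensor}, $\xi$ is invariant under translation by $G$. Hence for $\chi\in\widehat G$ and any $\varphi$, the function $D(u\otimes\chi,\varphi)\xi$ is supported on paths whose $\widehat G$-component $x$ satisfies $x_0/x_n=\chi$. These supports are disjoint, which gives the following.
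\begin{enumerate}
\item[$(*)$] If $D(u\otimes h,\varphi)\xi$ vanishes whenever $x$ is open, then $D(u\otimes\chi,\varphi)\xi=0$ on all paths for every nontrivial character $\chi$ in the Fourier expansion of $h\colon G\to\C$.
\end{enumerate}

\emph{Case (i).} Every character that is trivial on $G_t$ occurs in $1_{L_t}$. So \eqref{separate} and $(*)$ give $D(\chi,g)\xi=0$ for each $t$, each $g\in G_t$ and each $\chi$ trivial on $G_t$. The case $\chi=1$ holds because $\xi$ is flat. Write $H^0=A\otimes F_{G_3}$ with $A=F_2\otimes F_2$. For the two pairs of Lemma \ref{quaternion}, $D(\chi,g)$ is the corresponding operator for $A$ tensored with the injective map $\Phi_{F_{G_3}}$. That lemma and \eqref{tensor} show that $\xi$ has the form \eqref{form}, with group $G_3$. The equations with $t=1$ and $\chi\in\widehat G_3$ give condition (a) of Lemma \ref{rigid}. The equations with $t=3$ give condition (b), with $u=\chi^1$ and the trivial character of $G_3$. Hence $\xi\in TL_n$.

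\emph{Case (ii).} Write $H^0=A\otimes F_G$ with $A=H^1$. Since $A$ is minimal, \eqref{tensor} shows that $\xi$ has the form \eqref{form}. For $t=2,3$ we have $1_{L_t}=u\otimes h$, where $u$ is the indicator of a row of $A$ and $h$ is the indicator of a coset of $G_t$ in $G$. Some nontrivial character that is trivial on $G_t$ occurs in $h$. So \eqref{separate} and $(*)$ give condition (b) for the generating set $G_2\cup G_3$.

To obtain (a), note that $1_{L_1}$ is the indicator $h$ of a single point of $G$. Fix an open path $x$ in $\widehat G$. Then \eqref{firstorder} holds at $(b,x)$ for every $b$, open or not. As functions of $b$, the term $\Phi_{H^0}\xi'$ and the terms with $t=2,3$ lie in the range of $\Phi_A$, because $\varphi^2$ and $\varphi^3$ do not involve $b$. Hence
$$D(h,\varphi^1)\xi(\,\cdot\,,x)=\Phi_A\eta$$
for some $\eta$. By \eqref{regions} the left side is a combination of the functions $\varphi^1_R\delta_{\pi^c}$. These vanish on open paths, so $\eta$ is flat for $A$. Then $\eta\in TL_n$, and by \eqref{kreweras} the right side is a combination of the $\delta_{\pi^c}$. Lemma \ref{independent} forces both sides to be zero. Every character of $G$ occurs in $h$, so $(*)$ gives $D(\chi,\varphi^1)\xi=0$ for all $\chi\neq1$. For $\chi=1$ this holds by flatness. Thus (a) holds, and $\xi\in TL_n$ by Lemma \ref{rigid}.
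\end{proof}

\section{Applications}

We now produce minimal matrices order by order. The field $K$ in Theorem \ref{deformation} is countable, so suitable parameters always exist.

\begin{exmp}\label{four}
Theorem \ref{deformation}(i) with $H^3=F_m$ gives a minimal matrix of order $4m$ for every $m\geq2$. For $m=2$ it says that
$$\left[\begin{array}{rrrrrrrr}
1&1&1&1&1&1&1&1\\
\lambda&-\lambda&\lambda&-\lambda&1&-1&1&-1\\
\lambda&1&-\lambda&-1&\lambda&1&-\lambda&-1\\
\lambda&-1&-\lambda&1&\lambda&-1&-\lambda&1\\
\lambda&\lambda&1&1&-\lambda&-\lambda&-1&-1\\
\lambda&-\lambda&\lambda&-\lambda&-1&1&-1&1\\
\lambda&\lambda&-1&-1&-\lambda&-\lambda&1&1\\
1&-1&-1&1&-1&1&1&-1
\end{array}\right]$$
has principal graph $A_\infty$ for every transcendental $\lambda\in\mathbb T$, such as $\lambda=e^{\ii}$.
\end{exmp}

The remaining examples use Theorem \ref{congruence}. If $z\in\mathbb T$ is algebraic, then $(z-1)^2=-z|z-1|^2$. When $|z-1|^2$ has positive valuation, this equation shows that $z$ is a unit and that
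\begin{equation}\label{half}
2\nu(z-1)=\nu(|z-1|^2).
\end{equation}
The matrices in the next example are known. For prime orders they appear in \cite{Bjo90,HJ90,MW92}, and the general form is in \cite{Szo10}.

\begin{exmp}\label{odd}
Let $Q\geq7$. There is a minimal matrix of order $Q$ if there is a real Hadamard matrix of order $Q+1$, or a real symmetric conference matrix of order $Q+1$. By Paley's constructions \cite{Pal33} this covers all odd prime powers $Q\geq7$, and also $Q=75$. It covers $Q=15$ by $F_2^{\otimes4}$, and $Q=45$ by Mathon's conference matrix of order $46$ \cite{Mat78}.
\end{exmp}

\begin{proof}
Normalize the real Hadamard matrix so that its first row and column consist of ones. Delete them, and replace each $-1$ by $z\in\mathbb T$. Two distinct rows show each of the patterns $(1,z)$ and $(z,1)$ in $(Q+1)/4$ columns, so their inner product is $Q-\frac{Q+1}4|z-1|^2$. Choose $z$ with $|z-1|^2=4Q/(Q+1)$. At any prime dividing $Q$, \eqref{half} gives $2\nu(z-1)=\nu(Q)$, so Theorem \ref{congruence}(a) applies.

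Deleting the first row and column of a normalized symmetric conference matrix leaves a symmetric matrix $S$ of odd order $Q$. It has zero diagonal and entries $\pm1$ elsewhere, and it satisfies $SJ=0$ and $S^2=QI-J$. For $c\in[-1,1]$ the matrix
$$B_c=I+c(J-I)+\ii\sqrt{1-c^2}\,S$$
has entries of modulus one, and every off-diagonal entry of $B_cB_c^*$ equals
\begin{equation}\label{offdiag}
Qc^2-(1-c)^2 .
\end{equation}
This vanishes for $c=1/(1+\sqrt Q)$. The algebraic integer $2+\sqrt Q$ divides the odd number $Q-4$. It is not a unit, since it is either a rational integer greater than $1$ or has norm $4-Q$. At a prime dividing it we have $c\equiv-1$, so $-B_c\equiv J-2I$. Theorem \ref{congruence}(b) applies to $-B_c$.
\end{proof}

\begin{exmp}\label{twice}
There is a minimal matrix of order $2q$ for every odd prime power $q$.
\end{exmp}

\begin{proof}
Let $[z_0,z_+,z_-]$ be the matrix indexed by $\mathbb F_q$ whose $(a,b)$ entry is $z_0$, $z_+$ or $z_-$ according as $a-b$ is zero, a nonzero square or a nonsquare. All such matrices and their adjoints commute. If $A$ and $B$ are of this form with entries in $\mathbb T$, then the classical two-circulant array
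$$H=\left[\begin{array}{cc}A&B\\B^*&-A^*\end{array}\right]$$
is a complex Hadamard matrix as soon as $AA^*+BB^*$ is diagonal. Fix a valuation $\nu$ on $\overline{\mathbb Q}$ with $\nu(2)=1$. We will choose algebraic entries $z$ with $\nu(\operatorname{Re}z)\geq0$. Then $|z-1|^2=2-2\operatorname{Re}z$ and \eqref{half} give $\nu(z-1)\geq\frac12$, and likewise for $\pm\overline z$. Since $\nu(2q)=1$, Theorem \ref{congruence}(a) will show that $H$ is minimal.

Suppose $q\equiv1\bmod4$, and use the matrices $B_c$ built from $S=[0,1,-1]$. Take $A=B_0$ and $B=B_c$. By \eqref{offdiag} we need $\frac{q-1}2c^2+c-1=0$. Both roots lie in $[-1,1]$ because $q\geq5$. Their reciprocals are algebraic integers with sum $1$, so one of the roots is a unit at $\nu$. Choose that root.

Suppose $q=4r+3$, and put $U=[0,1,0]$. Then $U+U^T=J-I$ and $UU^T=(r+1)I+rJ$, so $U^2=rU+(r+1)U^T$. For $C=[z_0,z_+,z_-]$ with entries in $\mathbb T$, expanding gives
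$$CC^*=qI+\gamma U+\overline\gamma U^T,\qquad
\gamma=r|z_++z_-|^2+z_+\overline{z_0}+z_0\overline{z_-}+z_-\overline{z_+}.$$
If $r$ is even, take $A=[1,1,-1]$ and $B=[1,1,z]$ with $\operatorname{Re}z=-r/(r+1)$. The two values of $\gamma$ are $-1$ and $1$. If $r$ is odd, take $A=[z,1,-1]$ and $B=[1,z,-1]$ with $\operatorname{Re}z=1-1/r$. The two values of $\gamma$ are $\overline z-z-1$ and $z-\overline z+1$. In both cases they sum to zero, and $\operatorname{Re}z$ has odd denominator.
\end{proof}

\begin{thm}\label{main}
Let $Q\geq2$.
\begin{enumerate}[(i)]
\item There is a complex Hadamard matrix $H$ of order $Q$ with $\sigma(\Gamma\Gamma^*)\neq\Sigma(H)$ iff $Q\geq6$.
\item If $Q\geq6$ is not a product of two distinct odd primes, there is a complex Hadamard matrix of order $Q$ with $\Gamma=A_\infty$. For $Q\leq5$ there is none.
\item If $Q\geq8$ is divisible by $4$ and $\varepsilon>0$, there is a complex Hadamard matrix $H$ of order $Q$ with $\Gamma=A_\infty$ such that every point of $[0,Q]$ lies within $\varepsilon$ of $\Sigma(H)$.
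\end{enumerate}
\end{thm}

\begin{proof}
We start with (ii). Let $\mathcal T$ be the set of orders of minimal matrices. By Theorem \ref{deformation}(ii), $\mathcal T$ is closed under multiplication by composite numbers. By Example \ref{four} we may assume $4\nmid Q$. Let $k$ be the number of prime factors of $Q$, counted with multiplicity.

If $k\leq2$, then $Q$ is $p$, $p^2$ or $2p$ for an odd prime $p$, and Examples \ref{odd} and \ref{twice} apply. If $k\geq3$ and some prime $p\geq7$ divides $Q$, then $p\in\mathcal T$ and $Q/p$ is composite. So we may assume that all prime factors of $Q$ are at most $5$. If $k\geq4$, then $Q$ is a composite number times one of $6,9,10,15,25$, all of which lie in $\mathcal T$. If $k=3$, then $Q$ is one of $18,27,30,45,50,75,125$. Examples \ref{odd} and \ref{twice} cover all of these except $30$. For $30$ take $C+\ii I$, where $C$ is Paley's symmetric conference matrix over $\mathbb F_{29}$. This matrix satisfies Theorem \ref{congruence}(a) with $\ell=2$, and is among those treated in \cite{BN26b}.

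By Haagerup's classification \cite{Haa97}, every matrix of order $2$, $3$ or $5$ is equivalent to a Fourier matrix, so its principal graph is finite. Every matrix of order $4$ is of Di\c t\u a type, so its subfactor has a proper intermediate subfactor \cite{Nic10} and $\dim(N'\cap M_1)\geq3$. This proves (ii).

For (i) we use Theorem \ref{montgomery}. A finite principal graph has $\|\Gamma\|^2=Q$, and an infinite one has $4\leq\|\Gamma\|^2\leq Q$. So equality holds in \eqref{inclusion} whenever $Q\leq5$. If $Q\in\mathcal T$, a minimal matrix has $\|\Gamma\|^2=4<Q$. Since $15\in\mathcal T$, each remaining order is $Q=pq$ with $p,q$ prime and $q\geq7$. Let $A$ be minimal of order $q$. By \eqref{tensor}, $\dim\F_n(A\otimes F_p)=C_np^{n-1}$, so $\|\Gamma\|^2=4p<Q$.

For (iii) let $Q=4m$ and $H^0=F_2\otimes F_G$ with $G=\Z_2\times\Z_m$. We first find eigenvalues of $\theta_n$ for $H(\lambda,1,1)$, where $\lambda$ is not a root of unity and $n$ is even. Here $1_{L_1}$ is the indicator $h$ of a point of $G$. Put $f(\gamma)=\sum_k(-1)^kh(\gamma_k)$ for $\gamma\in G^n$, and let $V\cong\C^{G^n}$ be the space of functions of the form $(-1)^{a_1+\dots+a_n}\eta(\gamma)$.

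The vector $\omega_{(b,x)}$ is orthogonal to $V$ unless $b_k\neq b_{k-1}$ for all $k$. For the two alternating paths $b$ it lies in $V$ and corresponds to $\lambda^{f}\omega_x$ and $\lambda^{-f}\omega_x$ respectively, where $\omega_x$ is the path vector of $F_G$. By \eqref{theta},
$$\theta_n|_V=\tfrac12\big(\lambda^fE\lambda^{-f}+\lambda^{-f}E\lambda^f\big),$$
where $E$ is the projection onto translation invariant functions. On the functions supported on one orbit $\{\gamma+g:g\in G\}$, this is the average of two rank one projections. It therefore has the eigenvalues
$$\tfrac12(1\pm|c|),\qquad c=\frac1{|G|}\sum_{g\in G}\lambda^{2f(\gamma+g)}.$$
Take $n=2mr$. Let the even positions of $\gamma$ list each element of $\{0\}\times\Z_m$ exactly $r$ times, and let the odd positions do the same for $\{1\}\times\Z_m$. Then $f(\gamma+g)$ is $r$ for half of the $g$ and $-r$ for the other half, so $c=\operatorname{Re}\lambda^{2r}$. As $r$ varies, these eigenvalues are dense in $[0,1]$.

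Choose finitely many $n$ for which the eigenvalues of the operators $Q\theta_n$ come within $\varepsilon/2$ of every point of $[0,Q]$. These Hermitian matrices depend continuously on the parameters, so the same holds with $\varepsilon$ on a neighborhood of $(\lambda,1,1)$ in $\mathbb T^3$. That neighborhood contains an algebraically independent triple, and Theorem \ref{deformation}(i) shows that the corresponding matrix is minimal.
\end{proof}

Some products of two distinct odd primes are also orders of minimal matrices. Example \ref{odd} gives $15$, and it would give all those congruent to $3$ modulo $4$ if the Hadamard conjecture holds. Cube root matrices of order $21$ exist \cite{LOS20} and are minimal by \cite{BN26b} or Theorem \ref{congruence}(a). The smallest order that we cannot decide is $33$. Theorem \ref{deformation} does not reach such orders, because it needs three tensor factors.

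\begin{conj}
For every $Q\geq6$ there is a complex Hadamard matrix of order $Q$ with principal graph $A_\infty$.
\end{conj}

\end{document}
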